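\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dotcup}{\mathbin{\dot{\cup}}}
\newcommand{\dotsub}{\mathbin{\dot{\setminus}}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title{Safe Queries on Graphs Have Polynomial-Size\\ Deterministic Decomposable Circuits}
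\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Amarilli, Monet and Suciu~\cite{AMS} proposed the Non-Cancelling Intersections (NCI) conjecture in order to prove a statement about probabilistic databases: the lineage of every safe union of conjunctive queries can be compiled in polynomial time into a deterministic decomposable circuit. Wilhelm~\cite{W} refuted the conjecture, which left that statement open. We prove it for all queries whose relations have arity at most two, with arbitrary self-joins and constants. On labeled graphs, knowledge compilation therefore handles every query that inclusion--exclusion handles. This holds although the class contains safe queries whose lattices violate the NCI conjecture. We get around these lattices by letting the dot-algebra expression grow with the database. The lineage is built by disjoint unions and subset complements from polynomially many ordered decision diagrams of constant width, each with its own variable order. The case of higher arity remains open.
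\end{abstract}

\section{Introduction}\label{sec:introduction}

This note is about the question that the Non-Cancelling Intersections (NCI) conjecture was meant to answer. Dalvi and Suciu~\cite{DS} divided the unions of conjunctive queries (UCQs) into \emph{safe} ones, whose probability on a database with independent facts can be computed in polynomial time, and unsafe ones, for which this is $\#\mathrm P$-hard. Their algorithm uses inclusion--exclusion and relies on hard terms cancelling. The other standard method compiles the lineage of the query into a circuit whose probability can be computed gate by gate. The most general circuits used for this are the \emph{deterministic decomposable} circuits (d-Ds), which consist of independent conjunctions, disjoint disjunctions and negations. Whether they suffice for all safe queries is the \emph{intensional versus extensional} problem~\cite{DS,JS,Monet}. The answer was originally expected to be negative. The NCI conjecture~\cite{AMS} would have made it positive, but that conjecture is false~\cite{Wleft,W}.

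We show that on labeled graphs the answer is positive all the same. Restricting the arity does not remove the counterexample of~\cite{W}, as Proposition~\ref{prop:lattice} shows. However, a dot-algebra tree for a lattice is a single expression that must serve all databases, while a circuit may depend on the database, and the proof uses this freedom.

Inclusion--exclusion writes a safe query of arity two as a signed sum $\sum_j\epsilon_jZ_j$. The term $Z_j$ says that no query from some set $A_j$ has a match, and it has a small ordered binary decision diagram (OBDD). The obstacle is that the terms overlap, so the partial sums need not be $0/1$-valued. Three arguments remove it.

\begin{enumerate}[leftmargin=2em]
\item \textbf{Aligning the stars.} The queries in $A_j$ are stars and single edges. Two terms may disagree about which end of a relation carries the center of a star, but no term takes both sides. Together with monotonicity this gives a three-term identity that is a legal dot-algebra expression and removes the disagreement (Lemma~\ref{lem:align}). Afterwards a small OBDD can exclude, at each element of the database, either all stars or all edge queries, whichever we choose for that element.

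\item \textbf{Making room.} The set $T_0$ of subdatabases in which nothing has a match is hard in general. It is, however, the first of a sequence of disjoint sets $T_0,T_1,T_2,\dots$ in which every union $T_i\cup T_{i+1}$ is easy (Lemma~\ref{lem:ray}). The index counts how often star matches and edge matches alternate along the database. This yields arbitrarily many easy sets $T_0\cup T_{2j+1}$, any two of which meet only in $T_0$.

\item \textbf{The sweep.} We visit the elements of the database in order, and on the part already visited we replace $Z_j$ by $T_0\cup T_{2j+1}$. One step changes the sum only where the current element has a match. There the old sum has fewer terms and is handled by induction, and the terms of the new sum are disjoint. At the end the terms overlap only in $T_0$, where all of them equal $1$, so they can be combined with alternating signs (Lemma~\ref{lem:sweep}).
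\end{enumerate}

Together they prove the following.

\begin{theorem}\label{thm:mainIntro}
Let $Q$ be a safe UCQ whose relations have arity at most two. Given a database $D$, one can compute in polynomial time a d-D for the lineage of $Q$ on $D$.
\end{theorem}

A more precise version is Theorem~\ref{thm:main}. Corollary~\ref{cor:hom} deduces that every homomorphism-closed query on graphs is $\#\mathrm P$-hard or can be compiled in this way. We do not settle the problem for arity three or more; Section~\ref{sec:open} says where the proof stops.

\subsection*{Organization}

Section~\ref{sec:preliminaries} fixes notation and states what we use from~\cite{DS}. Section~\ref{sec:expansions} rewrites a safe query in terms of stars and edges, and Section~\ref{sec:align} aligns the stars. Sections~\ref{sec:frames} and~\ref{sec:sweep} contain the second and third arguments, which are statements about words. Section~\ref{sec:obdd} turns the resulting leaves into OBDDs. The parts are put together in Section~\ref{sec:main}, which also relates the result to the lattices of~\cite{W}. Section~\ref{sec:open} closes with open problems.

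\subsection*{Earlier work}

The closest result is due to Monet~\cite{Monet}, following work with Olteanu~\cite{MO}. He constructs d-Ds for the safe Boolean combinations of one particular chain of queries, the chain~\eqref{eq:chain} below, and asks for an extension to all safe UCQs. His basic move adds or removes two adjacent points along a path in a hypercube. We use the same move in~\eqref{eq:petal}, along a path that is found in the data. Amarilli, Monet and Suciu~\cite{AMS} prove their conjecture when nothing cancels and, in a formulation on Boolean lattices, when there is one cancellation.

Jha and Suciu~\cite{JS} characterize the UCQs for which a single small OBDD suffices. There are safe queries of arity two that need exponential size if disjunctions must be decisions on a variable~\cite{BLRS}, and also in structured d-DNNFs~\cite{BS}. Here a d-DNNF is a d-D that negates only variables. Recent lower bounds concern d-DNNFs for unsafe queries~\cite{MV} and d-Ds for an explicit DNF~\cite{BP}. Negations inside a d-D can save an exponential factor~\cite{ABLV}. Our circuits use them freely, and we make no claim about d-DNNFs.

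\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Queries and lineages.}
A \emph{database} is a finite set of facts. A UCQ is a finite disjunction of existentially closed conjunctions of atoms. Atoms may contain constants, and relation symbols may be repeated. The \emph{arity} of a query is the largest arity of its symbols. The \emph{lineage} of $Q$ on $D$ is
\[
  \Lin(Q,D):=\{D'\subseteq D: D'\models Q\},
\]
viewed as a Boolean function with one variable for each fact of $D$. We identify sets and queries with their $0/1$-valued indicator functions. The query is always fixed, so constants and exponents may depend on it.

\paragraph{Circuits and decision diagrams.}
A \emph{d-D} is a Boolean circuit with gates $\wedge,\vee,\neg$ in which the inputs of every $\wedge$-gate mention disjoint sets of variables, and the inputs of every $\vee$-gate are never true together. An \emph{OBDD of width $k$} is a layered branching program that reads each variable once, in a fixed order, and has at most $k$ nodes in each layer. Replacing each node by $(x\wedge g_1)\vee(\neg x\wedge g_0)$ turns an OBDD into a d-D.

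\paragraph{Dot-algebra trees.}
We write $X\dotcup Y$ for the union of disjoint sets, and $X\dotsub Y$ for the difference when $Y\subseteq X$. A \emph{dot-algebra tree} (\emph{da-tree}) is a finite binary tree with a set at every node, in which the set at an internal node arises from those at its children by $\dotcup$ or $\dotsub$. It is a da-tree \emph{for} the set at its root. This is the notion of~\cite{AMS,W}, except that we say each time which leaves are allowed. Empty leaves are always allowed. We use three elementary facts.
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item\label{D1} If $X$ and $Y$ are sets and $X+Y$ is $0/1$-valued, then it equals $X\dotcup Y$. If $X-Y$ is $0/1$-valued, then it equals $X\dotsub Y$.
\item\label{D2} A da-tree remains a da-tree if all its sets are intersected with a fixed set, replaced by their Cartesian products with a fixed set, or replaced by their preimages under a fixed map.
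\item\label{D3} A da-tree whose leaves are d-Ds gives a d-D of linear size, because $X\dotsub Y=\neg(\neg X\vee Y)$ and this disjunction is disjoint.
\end{enumerate}

\paragraph{Ranking.}
A database of arity at most two is \emph{ranked} if its elements are positive integers and $a<b$ for every binary fact $S(a,b)$. A UCQ is \emph{ranked} if it has no constants and the variables of each disjunct can be ordered so that $x$ precedes $y$ in every atom $S(x,y)$. The algorithm of~\cite{DS} first reduces to this case, as follows.

Number the elements of $D$ that are not constants of $Q$. Rename every fact so that its symbol records the constants in it and the order type of its other elements. Only the latter remain as arguments, once each and in increasing order. Thus $S(a,b)$ becomes $S_<(a,b)$, $S_=(a)$ or $S_>(b,a)$, and for a constant $c$ the fact $S(c,b)$ becomes $S_{c*}(b)$. The corresponding case distinction on the variables turns $Q$ into a ranked UCQ that does not depend on $D$ and has the same lineage. The arity does not increase.

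\paragraph{Safe queries.}
A \emph{disjunctive query} is a disjunction of connected conjunctive queries. Its \emph{symbol-components} are the parts of the finest partition of its disjuncts in which different parts share no relation symbol. A \emph{separator} chooses in each disjunct a variable that occurs in all atoms of that disjunct, such that the position of the chosen variable in an atom depends only on the relation symbol. A UCQ is \emph{safe} if the algorithm of~\cite{DS} succeeds on its ranked form.

\begin{theorem}[Dalvi and Suciu~\cite{DS}]\label{thm:DS}
Computing the probability of a UCQ takes polynomial time if the query is safe, and is $\#\mathrm P$-hard otherwise. A safe ranked UCQ is a conjunction of queries $Q_1,\dots,Q_r$ on pairwise disjoint sets of symbols, such that each $Q_i$ is an integer linear combination of disjunctive queries with the following property: every symbol-component has a separator or is a single atom without variables.
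\end{theorem}

The second sentence only records that the first round of the algorithm does not fail. The linear combination is M\"obius inversion over the CNF lattice of $Q_i$, which is the lattice of disjunctions of its clauses, with the terms of coefficient zero left out.

\section{Stars, edges and expansions}\label{sec:expansions}

From now on the signature is finite and of arity at most two, and all databases are ranked. We treat a nullary symbol $P$ as unary, replacing the atom $P$ by $\exists x\,P(x)$ and the fact $P$ by $P(1)$.

\begin{definition}\label{def:stars}
Let $E$ be a nonempty set of binary symbols. The \emph{out-spoke}, the \emph{in-spoke} and the \emph{edge query} with label $E$ are, respectively,
\[
  \exists y\bigwedge_{S\in E}S(x,y),\qquad
  \exists y\bigwedge_{S\in E}S(y,x),\qquad
  e_E:=\exists x\,\exists y\bigwedge_{S\in E}S(x,y).
\]
A \emph{star} is a query $\exists x\,s(x)$, where $s(x)$ is the conjunction of a nonempty set of spokes and unary atoms $R(x)$. The variable $x$ is its \emph{center}.

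An \emph{orientation} is a map $\pi$ from the binary symbols to $\{\out,\inn\}$. A star \emph{fits} $\pi$ if $\pi(S)=\out$ for all symbols in its out-spokes and $\pi(S)=\inn$ for all symbols in its in-spokes. The edge query $e_E$ \emph{fits} $\pi$ if $\pi$ is constant on $E$. A \emph{basic query} is a star or an edge query that fits some orientation. A set of basic queries is \emph{coherent} if its members fit a common orientation.
\end{definition}

Stars and edge queries are syntactic objects of two different sorts, even when they are logically equivalent. There are finitely many basic queries. For a set $A$ of them put
\[
  Z_A:=\prod_{q\in A}(1-q),
\]
so that $Z_A$ says that no query in $A$ holds, and $Z_\emptyset=1$.

\begin{definition}\label{def:expansion}
An \emph{expansion} of a function $f$ on ranked databases is an identity
\begin{align}\label{eq:expansion}
  f=\sum_{j=1}^m\epsilon_jZ_{A_j},\qquad \epsilon_j\in\{+1,-1\},
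\end{align}
in which every $A_j$ is coherent. Repeated terms are allowed. The expansion is \emph{aligned} if all the stars in $A_1\cup\dots\cup A_m$ fit one orientation.

Write $D\preceq D'$ if every basic query that holds in $D$ holds in $D'$. We call $f$ \emph{monotone} if $D\preceq D'$ implies $f(D)\le f(D')$.
\end{definition}

The standard example, with $k\ge2$ and quantifiers omitted, is the chain
\begin{align}\label{eq:chain}
\begin{split}
  h_0&=R(x)\wedge S_1(x,y),\qquad h_k=S_k(x,y)\wedge R'(y),\\
  h_i&=S_i(x,y)\wedge S_{i+1}(x,y)\qquad(0<i<k).
\end{split}
\end{align}
Its two ends are stars that fit a common orientation, and the other members are edge queries. Every proper subset of the chain is coherent, and its disjunction is safe. The whole chain is not coherent, and its disjunction is unsafe~\cite{DS}. So even in an aligned expansion the product of two terms can be $\#\mathrm P$-hard.

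\begin{lemma}\label{lem:expansion}
A safe ranked UCQ $Q$ of arity at most two has an expansion and is monotone.
\end{lemma}

\begin{proof}
Consider a symbol-component that has a separator, and one of its disjuncts, with chosen variable $x$. Any other variable $y$ occurs only in binary atoms together with $x$. Since the query is ranked, $y$ has the same position in all of them, so they form a spoke. Hence the disjunct is a star with center $x$. All disjuncts of the component fit the orientation given by the positions of the separator. A former nullary atom is a star that fits every orientation.

A union of coherent sets on disjoint sets of symbols is coherent. Each disjunctive query in Theorem~\ref{thm:DS} therefore equals $1-Z_A$ for a coherent set $A$. Multiplying out $Q_1\cdots Q_r$ and using $Z_AZ_{A'}=Z_{A\cup A'}$ gives an expansion.

Now let $D\preceq D'$, and let $D''$ be the union of $D$ and a disjoint copy of $D'$. Basic queries are connected, so $D''$ and $D'$ satisfy the same ones. The expansion gives $Q(D'')=Q(D')$, and $Q(D)\le Q(D'')$ because $D\subseteq D''$.
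\end{proof}

\section{Aligning the stars}\label{sec:align}

This section reduces the theorem to aligned expansions. The reduction does not depend on the database.

Fix a binary symbol $S$ and a direction $\theta\in\{\out,\inn\}$. An \emph{$(S,\theta)$-star} is a basic star in which $S$ occurs in a $\theta$-spoke. Since such a star fits some orientation, $S$ occurs in none of its spokes of the other direction. The \emph{shadow} of an $(S,\theta)$-star $s$ is the set consisting of
\begin{itemize}[leftmargin=2em]
\item the edge queries $e_E$ for all labels $E$ of spokes of $s$, and
\item the star $s^-$ obtained by erasing $S$ from all spokes of $s$. Spokes that become empty are dropped, and $s^-$ is omitted if nothing is left.
\end{itemize}
Every member of the shadow follows from $s$ and fits every orientation that $s$ fits. No star in the shadow contains $S$.

The \emph{canonical database} of a star has a center, one further element for each spoke, and one fact for each atom. It is ranked if the ends of the in-spokes are numbered before the center and the ends of the out-spokes after it. For a database $D$, let $D^\theta$ be the disjoint union of $D$ with the canonical databases of all $(S,\theta)$-stars whose whole shadow holds in $D$.

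\begin{lemma}\label{lem:shadow}
A basic query that is not an $(S,\theta)$-star holds in $D^\theta$ if and only if it holds in $D$. An $(S,\theta)$-star holds in $D^\theta$ if and only if its whole shadow holds in $D$.
\end{lemma}

\begin{proof}
Let $q$ be basic and not an $(S,\theta)$-star. As $q$ is connected, it suffices to show that if $q$ has a match in the canonical database of an added star $s$, then $q$ follows from a member of the shadow of $s$.

If $q$ is an edge query, or a star whose center is mapped to the end of a spoke of $s$, then the match uses only the facts of one spoke. So $q$ follows from the edge query of that spoke. Otherwise $q$ is a star whose center is mapped to the center of $s$, and each spoke of $q$ is mapped into a spoke of $s$ of the same direction. In $s$ the symbol $S$ occurs only in $\theta$-spokes, and in $q$ it occurs in no $\theta$-spoke. So $q$ does not contain $S$, and it follows from $s^-$.

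Now let $q$ be an $(S,\theta)$-star. If its shadow holds in $D$, then its canonical database is added. Conversely, if $q$ holds in $D^\theta$, then so does its shadow, which then holds in $D$ by the first part.
\end{proof}

\begin{lemma}\label{lem:align}
Let $f$ be a monotone $0/1$-valued function with an expansion. Then there is a da-tree for $f$ in which every leaf has an aligned expansion.
\end{lemma}

\begin{proof}
Call a symbol $S$ \emph{contested} if the expansion contains both an $(S,\out)$-star and an $(S,\inn)$-star. We use induction on the number of contested symbols. If there are none, the expansion is aligned. Otherwise fix a contested symbol $S$, and for any function $g$ put $g^\theta(D):=g(D^\theta)$.

We have $D\preceq D^\theta$, and by Lemma~\ref{lem:shadow} the map $D\mapsto D^\theta$ preserves $\preceq$. So if $g$ is monotone and $0/1$-valued, then so is $g^\theta$, and $g\le g^\theta$.

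Let $A$ be coherent. By Lemma~\ref{lem:shadow}, $Z_A^\theta$ arises from $Z_A$ by replacing every $(S,\theta)$-star with the product of its shadow. Let $A^\theta$ be the set obtained from $A$ by replacing these stars with the members of their shadows. Then $A^\theta$ is coherent, and $Z_A^\theta$ is an integer linear combination of the functions $Z_{A'}$ with $A'\subseteq A^\theta$. In this way an expansion of $g$ gives an expansion of $g^\theta$ without $(S,\theta)$-stars. No symbol becomes contested, since $s^-$ uses its symbols in the same directions as $s$. Hence the induction hypothesis applies to the three functions
\[
  f^{\out},\qquad f^{\inn},\qquad f^{*}:=(f^{\inn})^{\out}.
\]
We claim that
\begin{align}\label{eq:threeTerm}
  f=f^{\out}-\bigl(f^{*}-f^{\inn}\bigr).
\end{align}
Both sides are linear in $f$, so it suffices to check this for $f=Z_A$ with $A$ coherent. Such a set does not contain both an $(S,\inn)$-star and an $(S,\out)$-star. If it contains no $(S,\inn)$-star, then $f^{\inn}=f$ and $f^*=f^{\out}$. If it contains no $(S,\out)$-star, then neither does $A^{\inn}$, so $f^{\out}=f$ and $f^*=f^{\inn}$. In both cases~\eqref{eq:threeTerm} holds.

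For the given function $f$ we have $f^{\inn}\le f^*$, so the bracket in~\eqref{eq:threeTerm} is $0/1$-valued. By~\ref{D1} we get $f=f^{\out}\dotsub(f^*\dotsub f^{\inn})$.
\end{proof}

\section{Words and frames}\label{sec:frames}

In this section and the next two we fix an aligned expansion~\eqref{eq:expansion} and an integer $n\ge1$. Let $\cS$ be the set of stars and $\cE$ the set of edge queries that occur in the expansion. We also put $\epsilon_0:=+1$ and $A_0:=\emptyset$; the index $0$ is not part of the sum.

Our alphabet is $\Sigma:=2^{\cS\cup\cE}$. For a database $D'$ with elements in $\{1,\dots,n\}$ define $\word(D'):=K_1\cdots K_n$ by
\[
  K_a:=\{s\in\cS: D'\models s(a)\}\;\cup\;\{e\in\cE: e\text{ has a match in $D'$ with }x=a\}.
\]
For $A\subseteq\cS\cup\cE$ put
\[
  N_A:=\{K\in\Sigma:K\cap A=\emptyset\}.
\]
Then $Z_A(D')=1$ if and only if $\word(D')\in N_A^n$. Databases will not be needed again until Section~\ref{sec:obdd}.

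\begin{definition}\label{def:cost}
A set of letters is \emph{plain} if it equals $N_A$ for some $A\subseteq\cS$ or some $A\subseteq\cE$, and \emph{exceptional} otherwise. A \emph{box} is a product $L_1\times\dots\times L_t\subseteq\Sigma^t$ with $0\le t\le n$. A set $X\subseteq\Sigma^t$ has \emph{cost at most $c$} if it has a da-tree with at most $(n+1)^c$ leaves, each of which is empty or a box with at most $c$ exceptional factors.
\end{definition}

Suppose that $X$ has cost at most $c$ and $Y$ has cost at most $c'$. Then $X\dotcup Y$ and $X\dotsub Y$, when defined, have cost at most $\max(c,c')+1$. The product $X\times Y$ has cost at most $c+c'$: multiply the tree for $X$ by $Y$, and replace each leaf $L\times Y$ by the tree for $Y$ multiplied by $L$. Fixing the letter at one position increases the cost by at most $1$. The set $\Sigma^t=N_\emptyset^t$ has cost $0$.

The next lemma provides the room that the rest of the proof needs.

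\begin{lemma}\label{lem:ray}
Let $A\subseteq\cS\cup\cE$. There are pairwise disjoint sets $T_0,T_1,T_2,\ldots\subseteq\Sigma^*$ such that
\begin{enumerate}[label=(\roman*),leftmargin=2.6em]
\item $T_0=N_A^*$;
\item appending a letter from $N_A$ does not affect membership in any $T_i$;
\item for all $i\ge0$ and $t\le n$, the set $(T_i\cup T_{i+1})\cap\Sigma^t$ has cost at most $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate a word over $\Sigma$ into a string over $\{\mathsf s,\mathsf e\}$ letter by letter. For a letter $K$, first write $\mathsf s$ if $K$ meets $A\cap\cS$, and then write $\mathsf e$ if $K$ meets $A\cap\cE$. A \emph{block} of the string is a maximal run of equal symbols. Let $T_i$ be the set of words whose string has exactly $i$ blocks and does not end in $\mathsf e$. Thus $T_0$ corresponds to the empty string, and $T_1,T_2,T_3,\dots$ correspond to
\[
  \mathsf s^+,\qquad \mathsf e^+\mathsf s^+,\qquad \mathsf s^+\mathsf e^+\mathsf s^+,\qquad\dots
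\]
These sets are disjoint, and (i) and (ii) are clear.

For (iii), scan the string from the left. Begin by looking for $\mathsf s$ if $i$ is odd and for $\mathsf e$ if $i$ is even. Whenever the symbol sought is found, record a \emph{stop} and continue by looking for the other symbol. The scan stops once in every block, except that it skips the first block if that block has the wrong symbol. So it makes exactly $i$ stops in two cases: the string has $i$ blocks and none is skipped, or it has $i+1$ blocks and the first is skipped. By the choice of the first symbol, these cases are $T_i$ and $T_{i+1}$.

Partition $(T_i\cup T_{i+1})\cap\Sigma^t$ according to the positions $a_1\le\dots\le a_i$ of the letters at which the stops occur. There are at most $(n+1)^i$ parts. Within one part, the symbol sought on entering each position is fixed, and so is the number of stops at that position. The part is therefore described by a separate condition on each letter, which means that it is a box. At a position without a stop the condition is $N_{A\cap\cS}$ or $N_{A\cap\cE}$, and these are plain. So at most $i$ factors are exceptional.
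\end{proof}

We never build the sets $T_i$ themselves. If $A$ is the chain~\eqref{eq:chain}, then $T_0$ is the negation of an unsafe query. We only build the following combinations of them.

\begin{definition}\label{def:frame}
A \emph{frame} of length $t$ is a tuple $F=(C,B,W_0,\dots,W_m)$ of subsets of $\Sigma^t$ such that
\begin{itemize}[leftmargin=2em]
\item every $W_j$ contains $C$, and the sets $W_j\setminus C$ are pairwise disjoint;
\item $W_j\cap B=\emptyset$ if $\epsilon_j=+1$, and $W_j\setminus C\subseteq B$ if $\epsilon_j=-1$.
\end{itemize}
We call $C$ the \emph{core}, $B$ the \emph{background} and $W_j\setminus C$ the $j$-th \emph{petal}. The frame has \emph{cost at most $c$} if $B,W_0,\dots,W_m$ do. Nothing is required of the cost of $C$.
\end{definition}

Since $\epsilon_0=+1$, the core is disjoint from the background. The purpose of the background is that every positive petal can be added to it and every negative petal can be subtracted from it.

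Given $A$ and $t\le n$, restrict the sets of Lemma~\ref{lem:ray} to $\Sigma^t$ and put
\[
  C:=T_0,\qquad W_j:=T_0\cup T_{2j+1},\qquad B:=\bigcup_{j:\,\epsilon_j=-1}\bigl(T_{2j+1}\cup T_{2j+2}\bigr).
\]
This is a frame, because the $T_i$ are disjoint. We denote it by $G_A^t$. For $j\ge1$ we have
\begin{align}\label{eq:petal}
  W_j=\bigl(W_{j-1}\dotcup(T_{2j}\cup T_{2j+1})\bigr)\dotsub(T_{2j-1}\cup T_{2j}).
\end{align}
So each of $B,W_0,\dots,W_m$ is obtained by at most $2m$ operations from sets of cost at most $2m+1$, and $G_A^t$ has cost at most $4m+1$. For $t=0$ we get the \emph{trivial frame}, in which $B=\emptyset$ and all other sets consist of the empty word. It has cost $0$.

\begin{lemma}\label{lem:product}
Let $F$ and $F'$ be frames of lengths $t$ and $t'$ with $t+t'\le n$, and of costs at most $c$ and $c'$. Then
\[
  F\cdot F':=\bigl(C\times C',\;(B\times\Sigma^{t'})\dotcup(W_0\times B'),\;W_0\times W_0',\;\dots,\;W_m\times W_m'\bigr)
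\]
is a frame of cost at most $c+c'+1$.
\end{lemma}

\begin{proof}
The two parts of the background are disjoint because $W_0\cap B=\emptyset$, and the cost bound follows. The $j$-th petal is
\[
  \bigl((W_j\setminus C)\times W_j'\bigr)\cup\bigl(C\times(W_j'\setminus C')\bigr),
\]
and these sets are pairwise disjoint. If $\epsilon_j=-1$, the first part lies in $B\times\Sigma^{t'}$ and the second in $W_0\times B'$. If $\epsilon_j=+1$, then $W_j$ avoids $B$ and $W_j'$ avoids $B'$, so $W_j\times W_j'$ avoids the background.
\end{proof}

\section{The sweep}\label{sec:sweep}

For a frame $F$ of length $t\le n$ and a set $J\subseteq\{1,\dots,m\}$, define an integer-valued function on $\Sigma^n$ by
\begin{align}\label{eq:Phi}
  \Phi_{F,J}:=\bigl(B\times\Sigma^{n-t}\bigr)+\sum_{j\in J}\epsilon_j\bigl(W_j\times N_{A_j}^{\,n-t}\bigr).
\end{align}
For the trivial frame and $J=\{1,\dots,m\}$ this is the expansion we started with, read on words. For every frame and every $J$ we have
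\begin{align}\label{eq:offCore}
  \Phi_{F,J}(uv)\in\{0,1\}\qquad\text{whenever } u\in\Sigma^t\setminus C.
\end{align}
Indeed, such a word $u$ lies in at most one $W_j$. If it does, then $u\notin B$ when $\epsilon_j=+1$, and $u\in B$ when $\epsilon_j=-1$.

Not every word comes from a database, and on the other words the expansion need not be $0/1$-valued. We therefore fix an arbitrary set $\cR\subseteq\Sigma^n$. For the rest of this section, all subsets of $\Sigma^n$ in a da-tree are intersected with $\cR$. A \emph{$c$-leaf} is a set
\begin{align}\label{eq:leaf}
  L_1\times\dots\times L_t\times N_{A_j}^{\,n-t},\qquad 0\le t\le n,\quad 0\le j\le m,
\end{align}
in which at most $c$ of the factors $L_1,\dots,L_t$ are exceptional.

In two cases the sum~\eqref{eq:Phi} can be carried out term by term.

\begin{lemma}\label{lem:direct}
Let $F$ be a frame of cost at most $c$, and let $\Phi_{F,J}$ be $0/1$-valued on $\cR$. Suppose that $F$ has empty core or has length $n$. Then $\Phi_{F,J}$ has a da-tree with at most $(m+1)(n+1)^c$ leaves, all of them empty or $c$-leaves.
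\end{lemma}

\begin{proof}
By~\ref{D2}, each of the sets in~\eqref{eq:Phi} has such a tree with at most $(n+1)^c$ leaves. Start with the background and add the signed terms one at a time. If $\sum_{j\in J}\epsilon_j\in\{0,1\}$, take them with alternating signs, beginning with a positive one. Otherwise take them in any order. By~\ref{D1} it suffices to show that all partial sums are $0/1$-valued on $\cR$.

The partial sums have the form $\Phi_{F,J'}$ with $J'\subseteq J$, so outside the core this is~\eqref{eq:offCore}. If some word of $\cR$ has its prefix in the core, then $F$ has length $n$. On that word $\Phi_{F,J'}=\sum_{j\in J'}\epsilon_j$. For $J'=J$ this is $0$ or $1$ by assumption. Hence the order is the alternating one, and every partial sum is $0$ or $1$ on that word as well.
\end{proof}

The general case is reduced to these two by lengthening the frame one position at a time.

\begin{lemma}\label{lem:sweep}
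Let $F$ be a frame of cost at most $c$, and let $\Phi_{F,J}$ be $0/1$-valued on $\cR$. Put $c':=c+(|J|+1)(4m+3)$. Then $\Phi_{F,J}$ has a da-tree with at most
\[
  (m+1)\,\bigl(2n|\Sigma|+1\bigr)^{|J|+1}\,(n+1)^{c'}
\]
leaves, all of them empty or $c'$-leaves.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Let $r$ be the length of $F$ and $C$ its core, and put $A:=\bigcup_{j\in J}A_j$. For $r\le t\le n$ let
\[
  F_t:=F\cdot G_A^{t-r},\qquad \Phi_t:=\Phi_{F_t,J}.
\]
By Lemma~\ref{lem:product}, $F_t$ is a frame of length $t$ and cost at most $c+4m+2$, with core $C\times N_A^{t-r}$. Since $F_r=F$, our goal is $\Phi_r$.

\emph{Every $\Phi_t$ is $0/1$-valued on $\cR$.} By~\eqref{eq:offCore} we need only consider words $uu'v\in\cR$ with $u\in C$ and $u'\in N_A^{t-r}$. As $N_A\subseteq N_{A_j}$ for all $j\in J$, we get
\[
  \Phi_t(uu'v)=\sum_{j\in J}\epsilon_j\bigl[v\in N_{A_j}^{\,n-t}\bigr]
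  =\sum_{j\in J}\epsilon_j\bigl[u'v\in N_{A_j}^{\,n-r}\bigr]=\Phi_r(uu'v),
\]
and the last value is $0$ or $1$ by assumption.

In particular Lemma~\ref{lem:direct} gives a da-tree for $\Phi_n$. We now pass from $\Phi_t$ to $\Phi_{t-1}$, for $t=n,\dots,r+1$. For a letter $K$ let $H_K$ be the set of words whose $t$-th letter is $K$.

\emph{Letters without a match.} Let $K\in N_A$. By Lemma~\ref{lem:ray}(ii), a word $uK$ lies in one of the sets of $F_t$ if and only if $u$ lies in the corresponding set of $F_{t-1}$. Moreover $K\in N_{A_j}$ for all $j\in J$. Hence $\Phi_{t-1}$ and $\Phi_t$ agree on $H_K$.

\emph{Letters with a match, in $\Phi_t$.} Let $K\notin N_A$. Intersect all sets of $F_t$ with $\Sigma^{t-1}\times\{K\}$. This gives a frame $F'$ of cost at most $c+4m+3$ such that
\[
  \Phi_t\cdot H_K=\Phi_{F',J}.
\]
The core of $F'$ is empty, since every word in the core of $F_t$ ends in a letter from $N_A$. So Lemma~\ref{lem:direct} applies.

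\emph{Letters with a match, in $\Phi_{t-1}$.} Again let $K\notin N_A$. Replace every set $X$ of $F_{t-1}$ by $X\times\{K\}$. This gives a frame $F''$ of length $t$ and cost at most $c+4m+3$. A term of $\Phi_{t-1}$ vanishes on $H_K$ if $K$ meets $A_j$, so
\[
  \Phi_{t-1}\cdot H_K=\Phi_{F'',J_K},\qquad J_K:=\{j\in J:K\cap A_j=\emptyset\}.
\]
This function is $0/1$-valued on $\cR$. Since $K$ meets $A$, the set $J_K$ is smaller than $J$, and the induction hypothesis applies. If $J=\emptyset$, then $A=\emptyset$ and there is no such letter $K$, so the base case is covered too.

\emph{The step.} Starting from $\Phi_t$, subtract the sets $\Phi_t\cap H_K$ for all $K\notin N_A$, and then add the sets $\Phi_{t-1}\cap H_K$ for the same letters. The $H_K$ are pairwise disjoint, so these are subset complements and disjoint unions. The result is $\Phi_{t-1}$.

Altogether $\Phi_r$ is assembled from at most $2n|\Sigma|+1$ trees, each used once. Each comes from Lemma~\ref{lem:direct} or from the induction hypothesis. In either case its leaves are empty or $c'$-leaves, and there are at most $(m+1)(2n|\Sigma|+1)^{|J|}(n+1)^{c'}$ of them. The bound follows.
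\end{proof}

The set $\cR$ is used only to check that the operations are legal. The construction never consults it. For a fixed expansion, starting from the trivial frame, it therefore runs in time polynomial in $n$.

\section{From words to decision diagrams}\label{sec:obdd}

It remains to see that the leaves are easy as functions of the facts. Here we use that the expansion is aligned.

\begin{lemma}\label{lem:obdd}
Let $D$ be a ranked database with elements in $\{1,\dots,n\}$, and let $X$ be a $c$-leaf. Then $\{D'\subseteq D:\word(D')\in X\}$ has an OBDD of width $2^{O(c+1)}$. For fixed $c$ it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Write $X$ as in~\eqref{eq:leaf}. Let $\pi$ be an orientation that all stars in $\cS$ fit, and let $\pi_j$ be one that all members of $A_j$ fit. Call a position $a\le t$ \emph{exceptional} if $L_a$ is exceptional, and a \emph{star position} if $L_a=N_A$ with $A\subseteq\cS$. At an exceptional position we say that all queries are \emph{tested}. At any other position the factor has the form $N_A$, and we say that the queries in $A$ are tested. At such a position the requirement is that no tested query has a match.

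\emph{The order.} We give each fact an \emph{owner}. The owner of $R(a)$ is $a$. The owner of $S(a,b)$, where $a<b$, is $a$ if
\begin{enumerate}[label=(O\arabic*),leftmargin=3em]
\item\label{O1} $a$ is a star position and $\pi(S)=\out$, or
\item\label{O2} $a>t$ and $\pi_j(S)=\out$.
\end{enumerate}
In all other cases the owner is $b$. A \emph{group} consists of all facts of $D$ with the same arguments and the same owner, so it has bounded size. We read the facts owner by owner, keeping each group together. We check where the matches of the tested queries lie.

\emph{In-spokes.} Let a star be tested at $b$, and consider a match of one of its in-spokes on a pair $(a,b)$. Its symbols have $\pi(S)=\inn$, which excludes~\ref{O1}. If $b\le t$, then $a<b$ excludes~\ref{O2}. If $b>t$, the star belongs to $A_j$, so $\pi_j(S)=\inn$, which also excludes~\ref{O2}. Hence all facts of the match are owned by $b$.

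\emph{Out-spokes.} Let a star be tested at $a$, and consider a match of one of its out-spokes on a pair $(a,b)$. If $a$ is a star position, all its facts are owned by $a$ by~\ref{O1}. If $a>t$, the star belongs to $A_j$, and the same holds by~\ref{O2}. The only other possibility is that $a$ is exceptional, and then all its facts are owned by $b$.

\emph{Edge queries.} Let an edge query be tested at $a$, and consider a match on a pair $(a,b)$. If $a\le t$, then $a$ is not a star position, so all its facts are owned by $b$. If $a>t$, then $\pi_j$ is constant on its symbols, so again its facts have a common owner.

\emph{The diagram.} We have shown that every match of a tested edge query, or of a spoke of a tested star, lies within one group. Moreover, a star tested at a position that is not exceptional depends only on facts owned by that position. The OBDD remembers
\begin{itemize}[leftmargin=2em]
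\item which facts of the current group are present;
\item for the current owner and for each exceptional position, which unary atoms and spokes of tested stars, and which tested edge queries, have been matched there so far;
\item whether it has already rejected.
\end{itemize}
These are $O(c+1)$ bits. For a position $a$ that is not exceptional, it rejects as soon as it sees a match of an edge query tested at $a$, or has matched all conjuncts of a star tested at $a$. At the end it knows the letter $K_a$ for every exceptional position $a$, and it checks that $K_a\in L_a$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Q$ be a safe UCQ of arity at most two. Given a database $D$, one can compute in polynomial time a da-tree for $\Lin(Q,D)$ whose leaves are OBDDs of width bounded in terms of $Q$ alone. In particular one can compute a d-D for $\Lin(Q,D)$ in polynomial time.
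\end{theorem}

\begin{proof}
We may assume that $Q$ and $D$ are ranked, and that the elements of $D$ lie in $\{1,\dots,n\}$ with $1\le n\le2|D|+1$. By Lemmas~\ref{lem:expansion} and~\ref{lem:align} there is a da-tree for $Q$, independent of $D$, whose leaves have aligned expansions. Restrict it to the subdatabases of $D$. It then suffices to treat one leaf $f=\sum_{j=1}^m\epsilon_jZ_{A_j}$.

Let $F$ be the trivial frame, let $J:=\{1,\dots,m\}$, and let $\cR:=\{\word(D'):D'\subseteq D\}$. For all $D'\subseteq D$ we have
\[
  f(D')=\Phi_{F,J}\bigl(\word(D')\bigr),
\]
so $\Phi_{F,J}$ is $0/1$-valued on $\cR$. Lemma~\ref{lem:sweep} gives, in polynomial time, a da-tree for it over $\cR$ whose nonempty leaves are $c$-leaves, where $c=(m+1)(4m+3)$. Taking preimages under the map $\word$ gives a da-tree for $f$ on the subdatabases of $D$, by~\ref{D2}. Its leaves are OBDDs of constant width by Lemma~\ref{lem:obdd}. The last assertion follows from~\ref{D3}.
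\end{proof}

Amarilli and Ceylan~\cite{AC} proved that over a binary signature, computing the probability of a homomorphism-closed query is $\#\mathrm P$-hard unless the query is equivalent to a UCQ. This class includes Datalog and regular path queries. Combining their theorem with Theorems~\ref{thm:DS} and~\ref{thm:main} gives a dichotomy whose tractable side is explained by knowledge compilation alone.

\begin{corollary}\label{cor:hom}
Let $Q$ be a homomorphism-closed Boolean query over a binary signature. Then computing the probability of $Q$ is $\#\mathrm P$-hard, or d-Ds for the lineages of $Q$ can be computed in polynomial time.\qed
\end{corollary}

\begin{remark}\label{rem:monotone}
Monotonicity is used only in Lemma~\ref{lem:align}. The conclusion of Theorem~\ref{thm:main} therefore holds for every $0/1$-valued function with an aligned expansion. This includes the Boolean combinations of~\eqref{eq:chain} with Euler characteristic zero treated in~\cite{Monet}, although our circuits for them are larger.
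\end{remark}

Finally we show that Theorem~\ref{thm:main} covers queries for which the approach of~\cite{AMS} fails. For a conjunction $Q=\bigwedge_a d_a$ of disjunctive queries, that approach builds $\neg Q=\bigcup_a\neg d_a$ from those intersections of the sets $\neg d_a$ that are negations of safe queries.

\begin{proposition}\label{prop:lattice}
There is a safe UCQ $Q=\bigwedge_a d_a$ of arity two such that $\neg Q$ has no da-tree whose leaves are negations of safe nonempty disjunctions of the $d_a$.
\end{proposition}

\begin{proof}
Let $P=P_{p,\mathfrak m}$ be the lattice of~\cite{W}, with M\"obius function $\mu(v)=\mu(v,\top)$. We use the following facts from that paper. Every element is a meet of coatoms. Apart from $\top$ and $\bot$, there are $p^2$ elements with $\mu=-1$, there are $p^3-p$ elements with $\mu=1$, and the remaining elements have $\mu=0$ and only $\bot$ below them. The set $P\setminus\{\top\}$ has no da-tree whose leaves are principal down-sets of elements $v\ne\top$ with $\mu(v)\ne0$.

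It follows that $\mu(\bot)=-(p-1)^2(p+1)$. Obtain $P'$ from $P$ by adding $(p-1)^2(p+1)$ new coatoms, each with only $\bot$ below it. In $P'$ the M\"obius value of $\bot$ is zero, so the elements of value zero form a down-set $O$.

\emph{The query.} For every $b\in O$ take a chain~\eqref{eq:chain} on fresh symbols, with one member $h_{b,u}$ for each $u\in P'\setminus\{\top\}$ such that $u\not\le b$. For $v\in P'\setminus\{\top\}$ put
\[
  d_v:=\bigvee\{h_{b,u}: u\not\le v\},\qquad Q:=\bigwedge_{a\text{ coatom of }P'}d_a .
\]
Then $d_v\vee d_{v'}=d_{v\wedge v'}$. Let $D_v$ consist of disjoint matches of all $h_{b,u}$ with $u\le v$. The database $D_v$ satisfies $\neg d_{v'}$ if and only if $v\le v'$; when $v\not\le v'$, the query $h_{\bot,v}$ witnesses $d_{v'}$. So the $d_v$ are pairwise inequivalent, and the CNF lattice of $Q$ is $P'$.

The disjunction $d_v$ contains the whole chain of $b$ exactly when $v\le b$. Hence $d_v$ is unsafe exactly when $v\in O$. All terms with a nonzero M\"obius coefficient are thus safe, and so is $Q$.

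\emph{No da-tree.} Suppose that $\neg Q$ has a da-tree with leaves $\neg d_{v'}$, where $v'\notin O$. Take preimages under the map $v\mapsto D_v$ on $P\setminus\{\top\}$. The root becomes $P\setminus\{\top\}$. A leaf becomes the down-set of $v'$ if $v'\in P$, and the down-set of $\bot$ if $v'$ is a new coatom. In both cases that element has a nonzero M\"obius value in $P$, contrary to~\cite{W}.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=2em]
\item \textbf{Higher arity.} Does Theorem~\ref{thm:mainIntro} hold for all safe UCQs? With ternary relations a connected query can be rooted at an element, a pair or a triple, while Lemma~\ref{lem:ray} depends on there being only two sorts. We do not know whether that lemma holds for three sorts, even with the cost bounded by an arbitrary function of $i$. A proof for higher arity would also have to handle cancellations that occur below a separator.

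\item \textbf{The exponent.} Our circuits have size $|D|^{O(m^2)}$, where $m$ bounds the number of terms in the aligned expansions. Is there a construction whose exponent does not depend on the query?
\end{enumerate}

\section*{Use of AI}

This note, including its proofs, was written by an AI system (Claude, Anthropic).

\end{document}
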